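# Separation of several idempotent semimodules in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaubert and Sergeev proved that finitely many closed max-plus cones in $\mathbb R_+^n$ with zero intersection are contained in halfspaces with zero intersection. They left open the corresponding question for general $b$-complete semimodules. We give a necessary and sufficient condition for separation by archimedean halfspaces in that generality. Over the max-plus semifield we show that, in any dimension, cones are separable exactly when they are at positive distance, and we determine the optimal margin. We deduce a separation theorem that requires no compactness. Finally, we determine exactly the metrically complete semimodules, and the semifields of scalars, for which the Gaubert–Sergeev statement holds.

## 1. Introduction

### 1.1 Setting

We use the setting (A0), (A1) of [GS]. Thus $\mathcal K$ is a $b$-complete idempotent semifield and $\mathcal V\neq\{0\}$ is a $b$-complete $\mathcal K$-semimodule: subsets bounded above have suprema, written $\oplus$, and multiplication distributes over them. Moreover,
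$$v/x=\max\{\lambda\in\mathcal K:\lambda x\le v\}$$
exists for all $v$ and all $x\ne0$. One has $x/x=1$ [GS, Lemma 1] and $(x/y)(y/z)\le x/z$. We put $G=\mathcal K\setminus\{0\}$. This group need not be totally ordered, and $\mu<1$ means $\mu\le1$, $\mu\neq1$. The max-plus semifield is written multiplicatively: $\mathbb R_{\max}=(\mathbb R_+,\max,\times)$.

A *cone* is a subsemimodule closed under bounded suprema (a $b$-subsemimodule in [GS]). Its projector $P_Vx=\max\{y\in V:y\le x\}$ is isotone and homogeneous. Throughout, $V_1,\dots,V_k$ are nonzero cones, $k\ge2$, and $P_i=P_{V_i}$. Their *Hilbert value* is
$$d_H(V_1,\dots,V_k)=\sup_{x^i\in V_i\setminus\{0\}}(x^1/x^2)(x^2/x^3)\cdots(x^k/x^1)\le1 .$$
For two cones over $\mathbb R_{\max}$, $-\log d_H$ is their distance in Hilbert's projective metric.

A vector $v$ is *archimedean* if $v/x\neq0$ for all $x\ne0$. A *halfspace* is a set
$$H(u,v)=\{x\ne0:u/x=v/x\}\cup\{0\},\qquad u\le v .$$
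It is *archimedean* if $u$ and $v$ are. We call $V_1,\dots,V_k$ **separable** if there are archimedean halfspaces $H_i\supseteq V_i$ with $\bigcap_i H_i=\{0\}$.

If $\mathcal V$ has no archimedean vector, then any halfspaces $H(u_1,v_1),\dots,H(u_k,v_k)$ share a nonzero point: take $x$ with $(\bigoplus_i v_i)/x=0$. We therefore fix an archimedean vector $e$ and put $\|x\|=\min\{\lambda:x\le\lambda e\}$. In spaces of functions, $e$ is the constant function $1$. "Decreasing" always means weakly decreasing.

### 1.2 Previous results

Separation of a point from a cone goes back to K. Zimmermann [Z]. It was proved for general complete semimodules by Cohen, Gaubert and Quadrat [CGQ]. For several cones, the best results I know are those of Gaubert and Sergeev.

* Closed subsemimodules of $\mathbb R_{\max}^n$ with zero intersection are separable [GS, Theorem 21].
* In the general setting, zero intersection implies separability *provided that* $P_k\cdots P_1$ has an archimedean eigenvector with nonzero eigenvalue [GS, Theorem 16].

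They state that separation of several semimodules in the general setting "remains an open question". I know of no later solution.

Akian, Gaubert, Nitica and Singer [AGNS] showed that, in finite dimension, a halfspace separating a point from a cone can be chosen to preserve their distance. Margins for finite data sets are studied in work of Allamigeon, Boité, Gaubert and Molfessis on tropical support vector machines; see [G]. Briec and Horvath studied separation of two convex sets, in particular by convex sets with convex complement, which need not be of the form $H(u,v)$; see [BH, H].

### 1.3 New results

A *descent of ratio $\mu\in G$* for $(V_1,\dots,V_k)$ is a chain of archimedean vectors $w_0\ge w_1\ge\dots\ge w_k$ with
$$P_jw_{j-1}\le w_j\quad(1\le j\le k),\qquad w_k\le\mu w_0 .$$

**Theorem 1 (general criterion).** *For arbitrary $\mathcal K$ and $\mathcal V$, cones $V_1,\dots,V_k$ are separable if and only if, after reordering, they admit a descent of ratio $\mu<1$.*

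*If every $V_i$ contains an archimedean vector, this is equivalent to each of the following conditions.*

* *The $V_i$ lie in halfspaces, archimedean or not, with zero intersection.*
* *$P_{\sigma(k)}\cdots P_{\sigma(1)}w\le\mu w$ for some permutation $\sigma$, some archimedean $w$ and some $\mu<1$.*

The construction of halfspaces from a descent is that of [GS]. The new part is the converse, which uses no eigenvector.

In Theorems 2–4 we take $\mathcal K=\mathbb R_{\max}$ and $\mathcal V$ arbitrary. For $\varepsilon>0$ write $x\le_\varepsilon y$ if $x\le2^\varepsilon(y\oplus\varepsilon e)$, and define the pseudometric
$$\rho(x,y)=\inf\{\varepsilon>0:x\le_\varepsilon y\text{ and }y\le_\varepsilon x\}.$$
Topological terms refer to $\rho$. On $\mathbb R_+^n$, or on the bounded nonnegative functions on any set, $\rho$ has the same convergent and Cauchy sequences as the uniform norm. For $0<\varepsilon\le1$ let $R_\varepsilon x=x\oplus\varepsilon\|x\|e$. Put
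$$h_\varepsilon=d_H(R_\varepsilon V_1,\dots,R_\varepsilon V_k),\qquad h=\inf_{0<\varepsilon\le1}h_\varepsilon,$$
$$\operatorname{gap}(V_1,\dots,V_k)=\inf\Big\{\max_{i,j}\rho(x^i,x^j):x^i\in V_i,\ \|x^i\|=1\Big\}.$$

**Theorem 2 (geometric criterion and optimal margin).** *For arbitrary cones,*
$$\inf\{d_H(H_1,\dots,H_k):H_i\supseteq V_i\text{ archimedean halfspaces}\}=h. \tag{1}$$
*The cones are separable if and only if $h<1$, and if and only if $\operatorname{gap}(V_1,\dots,V_k)>0$.*

Call a cone *Dini* if every decreasing sequence in it converges to one of its points.

**Theorem 3 (separation theorem).** *Cones $V_1,\dots,V_k$ with zero intersection are separable under either of the following hypotheses.*

*(a) $V_1$ is Dini and $V_2,\dots,V_k$ are closed.*

*(b) $\rho$ is a metric, each $V_i$ contains the infima (in $\mathcal V$) of its decreasing sequences, and no decreasing sequence of unit vectors of $V_1$ has infimum $0$.*

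*Under (b), the infimum in (1) equals $d_H(V_1,\dots,V_k)$.*

Closed subsemimodules of $\mathbb R_{\max}^n$ satisfy both hypotheses. So Theorem 3 contains the main theorem of [GS], and strengthens it even in finite dimension: the halfspaces can be chosen with Hilbert value arbitrarily close to that of the cones.

The Dini hypothesis is sharp.

**Theorem 4 (the spaces in which separation holds).** *If a closed cone $W$ contains a decreasing sequence that is not Cauchy, then $W$ contains two closed cones with zero intersection that are not separable. If $\mathcal V$ is $\rho$-complete, the following are equivalent.*

*(i) $\mathcal V$ is Dini.*

*(ii) Every finite family of closed cones with zero intersection is separable.*

*(iii) Every two closed cones with zero intersection lie in halfspaces, archimedean or not, with zero intersection.*

Thus the Dini property plays the role that weak compactness plays in classical separation theory; compare James [J].

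**Theorem 5 (the scalars over which separation holds).** *If $\mathcal K\not\cong\mathbb R_{\max}$, then $\mathcal K^4$ contains two cones with zero intersection, each with at most two generators, that do not lie in any halfspaces with zero intersection.*

The question of [GS] therefore has a negative answer in its unrestricted form, and Theorems 1 and 2 give the exact replacement. As in [GS], our criteria concern archimedean halfspaces. We do not characterize separation by non-archimedean halfspaces when some cone has no archimedean vector.

## 2. Preliminaries

The group $G$ is a conditionally complete abelian lattice-ordered group. We use three standard facts [B].

* **(G1)** If $a,b,c\ge1$ and $a\wedge b=a\wedge c=1$, then $a\wedge bc=1$.
* **(G2)** If $a_n$ and $b_n$ decrease to $1$, so does $a_nb_n$.
* **(G3)** If $\mu<1$, the powers $\mu^m$, $m\ge1$, have no lower bound in $G$.

A vector is archimedean exactly when it dominates $\lambda e$ for some $\lambda\in G$. Hence finite infima of archimedean vectors are archimedean. If $V$ contains an archimedean vector, then $P_V$ maps archimedean vectors to archimedean vectors.

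For archimedean $v$ put $f_v(x)=(v/x)^{-1}$ and $f_v(0)=0$. Then
$$f_v(x)\le\lambda\iff x\le\lambda v. \tag{2}$$
So $f_v$ is homogeneous, preserves bounded suprema, vanishes only at $0$, and decreases as $v$ increases. We have $f_e=\|\cdot\|$. For archimedean $u\le v$,
$$H(u,v)=\{f_u=f_v\}=\{f_u\le f_v\}.$$

**Lemma 6.** *(a) For archimedean $u\le v$ and a cone $V$, we have $V\subseteq H(u,v)$ if and only if $P_Vv\le u$.*

*(b) If each $V_i$ contains an archimedean vector and the $V_i$ lie in halfspaces with zero intersection, then they are separable.*

*Proof.* (a) This is essentially the argument of [CGQ]. If $V\subseteq H(u,v)$, then $f_u(P_Vv)=f_v(P_Vv)\le1$, so $P_Vv\le u$. Conversely, let $x\in V$. Applying $P_V$ to $x\le f_v(x)v$ gives $x\le f_v(x)u$, so $f_u(x)\le f_v(x)$.

(b) Let the halfspaces be $H_i=H(u_i,v_i)$. If $v_i$ is archimedean, so is $u_i$, because $u_i/y=v_i/y\ne0$ for an archimedean $y\in V_i$. If $v_i$ is not archimedean, then $v_i/y=0$ for every archimedean $y$, so $H_i$ contains all archimedean vectors. Replace each halfspace of this second kind by $H(e,e)=\mathcal V$.

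Suppose $x\neq0$ lies in all the resulting archimedean halfspaces. Choose $\varepsilon\in G$ with $\varepsilon f_w(e)\le f_w(x)$ for each of their finitely many defining vectors $w$. Then $f_w(x\oplus\varepsilon e)=f_w(x)$ for these $w$. So the archimedean vector $x\oplus\varepsilon e$ lies in every original $H_i$, a contradiction. ∎

**Lemma 7.** *Given a descent of ratio $\mu$, the halfspaces $H_j=H(w_j,w_{j-1})$ contain $V_j$ and satisfy $d_H(H_1,\dots,H_k)\le\mu$. If $\mu<1$, they have zero intersection.*

*Proof.* The inclusions follow from Lemma 6(a). Let $0\ne x^j\in H_j$ and put $a_j=f_{w_j}(x^j)=f_{w_{j-1}}(x^j)$. For $j<k$, applying $f_{w_j}$ to $(x^j/x^{j+1})x^{j+1}\le x^j$ gives $x^j/x^{j+1}\le a_ja_{j+1}^{-1}$. Since $f_{w_0}\le\mu f_{w_k}$, we similarly get
$$x^k/x^1\le f_{w_0}(x^k)\,a_1^{-1}\le\mu a_ka_1^{-1}.$$
Multiplying these inequalities gives the bound. A common nonzero point would force $d_H=1$. ∎

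## 3. Proof of Theorem 1

A descent of ratio $\mu<1$ gives separation by Lemma 7. Conversely, let $H_i=H(u_i,v_i)\supseteq V_i$ be archimedean halfspaces with zero intersection.

**Step 1: reduction to $k$ scalar variables.** For $t\in G^k$ define
$$x(t)=\bigwedge_i t_iu_i,\qquad T(t)_i=f_{v_i}(x(t)).$$
The vector $x(t)$ is archimedean. The map $T:G^k\to G^k$ is isotone and homogeneous, and
$$T(t)_i\le f_{u_i}(x(t))\le t_i. \tag{3}$$
If $T(t)=t$, then (3) shows that $x(t)\in\bigcap_iH_i$. Hence $T$ has no fixed point.

Let $t^0=(1,\dots,1)$ and $t^n=T(t^{n-1})$. This sequence decreases. We claim that
$$\bigoplus_i t_i^N<1\quad\text{for some }N. \tag{4}$$
Choose $C\ge1$ with $v_j\le Cv_i$ for all $i,j$. Then $t^n_i\le Ct^n_j$ for all $i,j,n$. If (4) fails, then $t^n_j\ge C^{-1}$ for all $j,n$, so $t^\infty=\bigwedge_nt^n$ belongs to $G^k$. By (G2), the scalars $\lambda_n=\prod_i t_i^n(t_i^\infty)^{-1}$ decrease to $1$. Since $t^n\le\lambda_nt^\infty$,
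$$t^\infty\le t^{n+1}\le\lambda_nT(t^\infty)\quad\text{for all }n.$$
Thus $t^\infty\le T(t^\infty)$, and $t^\infty$ is a fixed point by (3). This contradiction proves (4).

**Step 2: choice of the ordering.** We order the coordinates by the time of their last drop. Since $G$ need not be totally ordered, we count only drops that dominate a suitable common element $\gamma>1$.

For $1\le n\le N$ let $\delta_{i,n}=t_i^{n-1}(t_i^n)^{-1}\ge1$. By (4),
$$\bigwedge_i\prod_{n=1}^N\delta_{i,n}>1 .$$
Applying (G1) successively for $i=1,\dots,k$, we can replace each product by one of its factors while keeping the infimum $>1$. So there are $n_1,\dots,n_k$ with $\bigwedge_i\delta_{i,n_i}>1$.

Let $S\subseteq\{1,\dots,k\}\times\{1,\dots,N\}$ be maximal among the sets that contain all $(i,n_i)$ and satisfy
$$\gamma:=\bigwedge_{(i,n)\in S}\delta_{i,n}>1 .$$
By maximality, $\gamma\wedge\delta_{i,n}=1$ for $(i,n)\notin S$. Put $\beta=\prod_{(i,n)\notin S}\delta_{i,n}$. Then $\beta\wedge\gamma=1$ by (G1).

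Put $s=t^N$ and $\tau_i=\max\{n:(i,n)\in S\}$. From $t_i^n=s_i\prod_{n<m\le N}\delta_{i,m}$ we obtain
$$t_i^{\tau_i}\le\beta s_i,\qquad t_i^n\ge\gamma s_i\ \ (n<\tau_i),\qquad t_i^n\ge s_i\ \ (n\le N). \tag{5}$$
Renumber the cones so that $\tau_1\le\dots\le\tau_k$.

**Step 3: the descent.** For $0\le j\le k$ let
$$s^j=(s_1,\dots,s_j,\gamma s_{j+1},\dots,\gamma s_k),\qquad w_j=x(s^j).$$
The $w_j$ are archimedean and decreasing, and $w_k=\gamma^{-1}w_0$.

Fix $j\ge1$. By (5) and the ordering, $s^{j-1}\le t^{\tau_j-1}$. Hence $T(s^{j-1})_j\le t_j^{\tau_j}\le\beta s_j$. By (3), also $T(s^{j-1})_j\le\gamma s_j$. Therefore
$$T(s^{j-1})_j\le(\beta\wedge\gamma)s_j=s_j,$$
that is, $w_{j-1}\le s_jv_j$. Lemma 6(a) gives $P_jv_j\le u_j$, so
$$P_jw_{j-1}\le w_{j-1}\wedge s_ju_j=w_j .$$
This is a descent of ratio $\gamma^{-1}<1$.

Finally, suppose every $V_i$ contains an archimedean vector. The first additional equivalence is Lemma 6(b). For the second, a descent gives $P_k\cdots P_1w_0\le\mu w_0$. Conversely, this inequality gives the descent $w_j=P_j\cdots P_1w_0$. ∎

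**Remark.** The reordering cannot be omitted. Let $G$ be infinite cyclic with generator $\alpha>1$. In $\mathcal K^3$ take $V_1=\{x_1\le x_2\}$, $V_2=\{x_2\le x_3\}$ and $V_3=\{\alpha x_3\le x_1\}$. Then $P_1P_2P_3e=\alpha^{-1}e$. But $P_3P_2P_1x\le\alpha^{-1}x$ with $x$ archimedean would force $x_1>x_2>x_3\ge x_2$.

Theorem 1 yields the obstruction used in our counterexamples.

**Corollary 8.** *Let $V_1,V_2$ be separable, and let $x_0\ge x_1\ge\cdots$ lie alternately in the two cones. Then there are $C,\mu\in G$ with $\mu<1$ and $\|x_{2m}\|\le C\mu^m$ for all $m$.*

*Proof.* After reordering, take a descent $w_0,w_1,w_2$ of ratio $\mu<1$. Suppose $x_n\le\lambda w_0$. Choose $l\in\{n,n+1\}$ with $x_l\in V_1$ and $x_{l+1}\in V_2$. Then $x_l\le\lambda w_1$, and so $x_{n+2}\le x_{l+1}\le\lambda w_2\le\lambda\mu w_0$. The result follows by induction. ∎

## 4. Proof of Theorem 2

In Sections 4–6, $\mathcal K=\mathbb R_{\max}$. The relation $\le_\varepsilon$ weakens as $\varepsilon$ grows, and $x\le_\varepsilon y\le_\delta z$ implies $x\le_{\varepsilon+\delta}z$. Thus $\rho$ is a pseudometric. Each $f_v$ is continuous, because $x\le_\varepsilon y$ implies
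$$f_v(x)\le2^\varepsilon\max\big(f_v(y),\varepsilon f_v(e)\big).$$

The map $R_\varepsilon$ is homogeneous and idempotent, preserves the norm and bounded suprema, and satisfies $R_\varepsilon x\ge x$. Hence $R_\varepsilon V_i$ is a cone. Its elements satisfy $y\ge\varepsilon\|y\|e$.

**The inequality $\ge$ in (1).** Let $H_i\supseteq V_i$ be archimedean halfspaces. Choose $\varepsilon$ so that $\varepsilon\|w\|f_w(e)\le1$ for each of their defining vectors $w$. Since $\|x\|\le f_w(x)\|w\|$, we get $f_w(R_\varepsilon x)=f_w(x)$ for all $x$. Hence $R_\varepsilon V_i\subseteq H_i$, and $d_H(H_1,\dots,H_k)\ge h_\varepsilon\ge h$.

**The inequality $\le$ in (1).** Fix $\varepsilon$ and $\lambda>h_\varepsilon$. By Lemma 7 it suffices to construct a descent of ratio $\lambda$. Let $Q_j$ be the projector onto $R_\varepsilon V_j$, and let $F=Q_k\cdots Q_1$. These maps preserve archimedean vectors. We use suprema and infima along an orbit, a standard device of nonlinear Perron–Frobenius theory (see, for example, [GG]).

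We claim that $F^Ne\le\lambda^Ne$ for some $N\ge1$. Otherwise $\|F^Ne\|>\lambda^N$ for all $N\ge1$. Choose $\nu$ with $h_\varepsilon<\nu<\lambda$. Since $F^Ne\in R_\varepsilon V_k$, for large $N$ we have
$$F^Ne\ge\varepsilon\lambda^Ne\ge\nu^Ne .$$
The vector $y=\bigoplus_{n=0}^{N-1}\nu^{-n}F^ne$ then satisfies
$$Fy\ge\nu\bigoplus_{n=1}^{N}\nu^{-n}F^ne\ge\nu y .$$
The nonzero vectors $y^j=Q_j\cdots Q_1y\in R_\varepsilon V_j$ satisfy $y^1\ge\dots\ge y^k\ge\nu y^1$. This gives $h_\varepsilon\ge\nu$, a contradiction.

With $N$ as in the claim, the archimedean vector $w=\bigwedge_{n=0}^{N-1}\lambda^{-n}F^ne$ satisfies
$$Fw\le\lambda\bigwedge_{n=1}^{N}\lambda^{-n}F^ne\le\lambda w .$$
Put $w_0=Fw$ and $w_j=Q_jw_{j-1}$. Then $w_k=Fw_0\le\lambda w_0$. Each of $w_0,\dots,w_k$ is fixed by $R_\varepsilon$. So $R_\varepsilon P_jw_{j-1}$ is an element of $R_\varepsilon V_j$ below $w_{j-1}$, and
$$P_jw_{j-1}\le R_\varepsilon P_jw_{j-1}\le Q_jw_{j-1}=w_j .$$
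This is the required descent, and (1) is proved.

**The gap is zero if and only if $h=1$.** Suppose the gap is zero, and let $0<\delta\le\varepsilon\le1$. There are unit vectors $x^i\in V_i$ with $x^i\le_\delta x^j$ for all $i,j$. Then $R_\varepsilon x^i\le2^\delta R_\varepsilon x^j$, so $h_\varepsilon\ge2^{-k\delta}$. Letting $\delta\to0$ gives $h_\varepsilon=1$ for every $\varepsilon$.

Conversely, let $h=1$ and $0<\varepsilon\le1$. Choose unit vectors $x^i\in V_i$ such that the unit vectors $z^i=R_\varepsilon x^i$ satisfy $\prod_i(z^i/z^{i+1})\ge2^{-\varepsilon}$, with cyclic indices. Each factor is at most $1$. Multiplying the factors along the cycle from $j$ to $i$ gives $z^j/z^i\ge2^{-\varepsilon}$. Hence $x^i\le_\varepsilon x^j$ for all $i,j$, and the gap is at most $\varepsilon$.

**Conclusion.** If $h<1$, the cones are separable by (1). If they are separable, then Theorem 1, Lemma 7 and (1) give $h<1$ for some ordering of the cones. The gap is then positive. The gap does not depend on the ordering, so $h<1$ for the original ordering too. ∎

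## 5. Proof of Theorem 3

The next lemma makes approximate solutions monotone. It replaces compactness.

**Lemma 9.** *There are decreasing sequences $(y^i_m)_{m\ge1}$ in $V_i$ such that*
$$\|y_m^1\|=1,\qquad y_m^{i+1}\le_{1/m}y_m^i\quad(i<k),\qquad h\,y_m^1\le_{1/m}y_m^k .$$

*Proof.* For $0<\varepsilon\le1$ let $S_\varepsilon$ be the set of tuples $(y^1,\dots,y^k)\in\prod_iV_i$ such that all $y^i\le e$ and
$$y^{i+1}\le_\varepsilon y^i\quad(i<k),\qquad hy^1\le_\varepsilon y^k .$$
This set is closed under componentwise suprema, so it has a greatest element. It shrinks as $\varepsilon$ decreases. Let $(y^i_m)_i$ be the greatest element of $S_{1/m}$. It remains to find in each $S_\varepsilon$ a tuple with $\|y^1\|=1$.

Since $h\le h_\varepsilon$, there are unit vectors $x^i\in V_i$ such that the numbers $\alpha_i=R_\varepsilon x^i/R_\varepsilon x^{i+1}\le1$, with cyclic indices, have product at least $2^{-\varepsilon}h$. We have $\alpha_ix^{i+1}\le x^i\oplus\varepsilon e$. Put $y^i=\alpha_1\cdots\alpha_{i-1}x^i$. Then $y^1=x^1$, and
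$$y^{i+1}\le y^i\oplus\varepsilon e\quad(i<k),\qquad 2^{-\varepsilon}hy^1\le y^k\oplus\varepsilon e .$$
So this tuple lies in $S_\varepsilon$. ∎

**Case (a).** Suppose the cones are not separable. Then $h=1$ by Theorem 2. Following the inequalities of Lemma 9 around the cycle gives $\rho(y^i_m,y^1_m)\le k/m$. Since $V_1$ is Dini, $y_m^1$ converges to some $p\in V_1$, and $\|p\|=1$ by continuity. Each sequence $(y^i_m)_m$ also converges to $p$. So $p$ lies in all the cones, a contradiction.

**Case (b).** If $x\le_\varepsilon y$ for all $\varepsilon>0$, then $\rho(x\oplus y,y)=0$, and so $x\le y$.

Let $p^i=\bigwedge_my^i_m$. By hypothesis $p^i\in V_i$ and $p^1\ne0$. For $l\ge m$ and $i<k$ we have
$$p^{i+1}\le y_l^{i+1}\le_{1/l}y_l^i\le y_m^i .$$
Hence $p^{i+1}\le y^i_m$ for every $m$, and so $p^{i+1}\le p^i$. The last inequality of Lemma 9 is treated in the same way. Thus
$$p^1\ge p^2\ge\dots\ge p^k\ge hp^1 .$$
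If $h>0$, these vectors are nonzero and show that $d_H(V_1,\dots,V_k)\ge h$. This is trivial if $h=0$, and the reverse inequality follows from (1).

If $h=1$, all the $p^i$ coincide. So zero intersection forces $h<1$, and the cones are separable by Theorem 2. ∎

**Example 10.** Let $X$ be any compact Hausdorff space, and let $\mathcal V$ consist of the upper semicontinuous functions $X\to\mathbb R_+$. Infima and finite suprema in $\mathcal V$ are pointwise. General bounded suprema are upper semicontinuous envelopes of pointwise suprema. For a decreasing sequence of unit vectors $x_m$, the nonempty compact sets $\{x_m\ge1\}$ have a common point, so $\bigwedge_m x_m\ne0$. Hence Theorem 3(b) applies to all cones closed under decreasing pointwise limits. The main theorem of [GS] is the case of finite $X$.

## 6. Proof of Theorem 4

Let $x_1\ge x_2\ge\cdots$ be a sequence in $W$ that is not Cauchy. By monotonicity, there is $\varepsilon>0$ such that
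$$\text{for every }n\text{ there is }m>n\text{ with }x_n\not\le_\varepsilon x_m. \tag{6}$$
If $W=\mathcal V$, replace each $x_n$ by $x_n\oplus\varepsilon e$. This preserves (6) and makes the $x_n$ archimedean.

Put $c=2^\varepsilon$, $z_m=x_m\oplus\varepsilon e$ and $z=\bigwedge_mz_m\ge\varepsilon e$. Let $\varphi_m=f_{z_m}$ and $\varphi=f_z$. By (2), $\varphi_m$ increases pointwise to $\varphi$. By monotonicity and (6),
$$\varphi_m(x_n)\le1\quad(m\le n),\qquad\varphi(x_n)>c\quad\text{for all }n. \tag{7}$$
Choose numbers $\eta_m>1$ with $\eta:=\prod_{m\ge1}\eta_m<c$. Passing to a subsequence changes neither $\varphi$ nor (7). Since $\varphi_m\uparrow\varphi$, we can choose a subsequence inductively so that
$$\varphi(x_n)\le\eta_m\varphi_m(x_n)\qquad(n<m). \tag{8}$$

Define
$$C_0=\{y:\varphi_1(y)\le c^{-1}\varphi(y)\},$$
$$C_m=\{y:\varphi_{m+1}(y)\le\max(\eta_m\varphi_m(y),\,c^{-1}\varphi(y))\}\qquad(m\ge1).$$
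These are closed cones, because both sides of each inequality are continuous and homogeneous and preserve bounded suprema. So
$$V_1=W\cap\bigcap_{m\text{ even}}C_m,\qquad V_2=W\cap\bigcap_{m\text{ odd}}C_m$$
are closed cones.

*They have zero intersection.* If $y$ lies in every $C_m$, induction gives
$$\varphi_{m+1}(y)\le\eta_1\cdots\eta_m\,c^{-1}\varphi(y).$$
In the limit, $\varphi(y)\le\eta c^{-1}\varphi(y)$. Since $\eta<c$, we get $y=0$.

*They are not separable.* We have $x_n\in C_m$ whenever $m\neq n$. Indeed, for $m<n$, (7) gives $\varphi_{m+1}(x_n)\le1<c^{-1}\varphi(x_n)$. For $m>n$, (8) gives $\varphi_{m+1}(x_n)\le\varphi(x_n)\le\eta_m\varphi_m(x_n)$. Thus $x_n\in V_1$ for odd $n$ and $x_n\in V_2$ for even $n$. Separability would imply $\|x_n\|\to0$ by Corollary 8. This contradicts $c<\varphi(x_n)\le\|x_n\|\varphi(e)$, and the first assertion is proved.

Now let $\mathcal V$ be $\rho$-complete. Closed cones in a Dini space are Dini, so (i) implies (ii) by Theorem 3(a). Clearly (ii) implies (iii). If (i) fails, completeness gives a decreasing sequence that is not Cauchy. Apply the construction with $W=\mathcal V$. Both cones then contain archimedean vectors, so (iii) fails by Lemma 6(b). ∎

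Recall that a poset is *well-quasi-ordered* if and only if it has no infinite strictly decreasing sequence of down-sets.

**Corollary 11.** *Let $\mathcal V$ be the semimodule of bounded order-reversing functions from a nonempty poset $I$ to $\mathbb R_+$. Every finite family of uniformly closed cones in $\mathcal V$ with zero intersection is separable if and only if $I$ is well-quasi-ordered.*

*Proof.* The space is complete, so by Theorem 4 we must decide when it is Dini. Let $I$ be well-quasi-ordered, let $x_n$ decrease, and fix $\delta>0$. For each of the finitely many integers $0\le j\le\|x_1\|/\delta$, the down-sets $\{x_n>j\delta\}$ are eventually independent of $n$. From then on $|x_n-x_m|\le\delta$ everywhere. So the sequence is Cauchy and converges.

Conversely, the indicator functions of a strictly decreasing sequence of down-sets form a decreasing sequence that is not Cauchy. ∎

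The theorem of [GS] is the case of a finite antichain. By Dickson's lemma, separation also holds for $I=\mathbb N^d$, although the unit ball of that space is not compact.

For an infinite antichain there is a simple explicit counterexample. In $\ell^\infty_+$ take
$$V_1=\{x:x(1)=x(2),\ x(3)=x(4),\ \dots\},$$
$$V_2=\{x:2x(1)\le\|x\|,\ x(2)=x(3),\ x(4)=x(5),\ \dots\}.$$
These closed cones have zero intersection. The archimedean vectors $(1,\dots,1,2,2,\dots)$ with $n\ge1$ initial ones decrease, alternate between the two cones, and have norm $2$. By Corollary 8 and Lemma 6(b), no halfspaces separate the cones.

## 7. Proof of Theorem 5

By Hölder's theorem [B], a totally ordered, conditionally complete group is trivial, infinite cyclic, or isomorphic to $\mathbb R$. So there are three cases. In the first two we use
$$V_1=\{(a,a,b,b):a,b\in\mathcal K\}.$$
In those two cases both cones contain archimedean vectors, so by Lemma 6(b) it suffices to show that they are not separable.

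**Case 1: $G$ is not totally ordered.** Take $g$ incomparable with $1$, and put $\alpha=g\oplus1$ and $\beta=g^{-1}\oplus1$. Then $\alpha,\beta>1$ and $\alpha\wedge\beta=1$. The cone $V_2=\{(a,\alpha a,b,\beta b)\}$ meets $V_1$ only in $0$. The vectors
$$x_{2m}=(\alpha^{-m},\alpha^{-m},\beta^{-m},\beta^{-m}),\qquad x_{2m+1}=(\alpha^{-m-1},\alpha^{-m},\beta^{-m-1},\beta^{-m})$$
decrease and alternate between $V_1$ and $V_2$. By (G1), $\|x_{2m}\|=(\alpha^m\wedge\beta^m)^{-1}=1$. Corollary 8 and (G3) exclude separability.

**Case 2: $G$ is infinite cyclic, with generator $\alpha>1$.** The cone $V_2=\{(a,b,b,\alpha a)\}$ meets $V_1$ only in $0$. Put
$$x_0=(1,1,1,1),\qquad x_1=(\alpha^{-1},1,1,1),$$
$$x_2=(\alpha^{-1},\alpha^{-1},1,1),\qquad x_3=(\alpha^{-1},\alpha^{-1},\alpha^{-1},1),$$
and $x_{n+4}=\alpha^{-1}x_n$. This sequence decreases and alternates between $V_1$ and $V_2$. Every $\mu<1$ satisfies $\mu\le\alpha^{-1}$. So separability would give, by Corollary 8,
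$$\alpha^{-m}=\|x_{4m}\|\le C\alpha^{-2m}\quad\text{for all }m,$$
which is impossible.

**Case 3: $G$ is trivial.** Take nonzero vectors $a<b<c$ in $\{0,1\}^4$, and let $V_1=\{0,a,c\}$ and $V_2=\{0,b\}$. A vector $x$ lies outside $H(u,v)$ exactly when $x\le v$ and $x\not\le u$. A separating halfspace containing $V_2$ must exclude $a$ and $c$. Then $b\le c\le v$, and $b\not\le u$ because $a\not\le u$. So the halfspace excludes $b$, a contradiction. ∎

## References

[AGNS] M. Akian, S. Gaubert, V. Nitica, I. Singer, *Best approximation in max-plus semimodules*, Linear Algebra Appl. 435 (2011); arXiv:1012.5492.

[B] G. Birkhoff, *Lattice Theory*, 3rd ed., American Mathematical Society, 1967, Chapter XIII.

[BH] W. Briec, C. Horvath, *Halfspaces and Hahn–Banach like properties in B-convexity and max-plus convexity*, Pacific J. Optim. 4 (2008).

[CGQ] G. Cohen, S. Gaubert, J.-P. Quadrat, *Duality and separation theorems in idempotent semimodules*, Linear Algebra Appl. 379 (2004); arXiv:math/0212294.

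[G] S. Gaubert, *Tropical convexity and games: regression, separation, and beyond*, lecture, CALISTA workshop, September 2024.

[GG] S. Gaubert, J. Gunawardena, *The Perron–Frobenius theorem for homogeneous, monotone functions*, Trans. Amer. Math. Soc. 356 (2004).

[GS] S. Gaubert, S. Sergeev, *Cyclic projectors and separation theorems in idempotent convex geometry*, J. Math. Sci. 155 (2008); arXiv:0706.3347. Theorem numbers refer to the arXiv version.

[H] C. Horvath, *Some general principles in tropical convexities*, ESAIM Proc. Surveys 57 (2017), 48–63.

[J] R. C. James, *Weak compactness and separation*, Canad. J. Math. 16 (1964), 204–206.

[Z] K. Zimmermann, *A general separation theorem in extremal algebras*, Ekonom.-Mat. Obzor 13 (1977).
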